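\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title[Embedded singular continuous spectrum]{A short construction of asymptotically hyperbolic manifolds with embedded singular continuous spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jitomirskaya and Liu that the Laplacian of an asymptotically hyperbolic manifold can have singular continuous spectrum inside its absolutely continuous spectrum, with radial curvature converging at any rate slower than $1/r$. The metric is given by a formula in terms of a Cantor measure. Kiselev's theorem is not used.
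\end{abstract}
\maketitle

\section{Introduction and main results}

Let $M=(M_n,g)$ be a complete, connected, noncompact Riemannian manifold of dimension $n\geq2$, with Laplace--Beltrami operator $\Delta$. By completeness, $\Delta$ is self-adjoint on the domain $\{\phi\in L^2(M):\Delta\phi\in L^2(M)\}$.

On the hyperbolic space of curvature $K_0<0$, the spectrum of $-\Delta$ is purely absolutely continuous and fills the half-line starting at $\frac{|K_0|}{4}(n-1)^2$. Singular spectrum can appear inside this half-line if the radial curvature $K_{\rm rad}(r)$ merely tends to $K_0$. Kumura \cite{kum} produced one embedded eigenvalue with $K_{\rm rad}-K_0=O(1/r)$. Jitomirskaya and Liu produced a dense set of eigenvalues \cite{jl1}, and then singular continuous spectrum \cite{jl2}. The purpose of this paper is to give a simpler proof of the last result.

\begin{theorem}[Jitomirskaya--Liu]\label{main}
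Fix $n\geq 2$, $K_0<0$, and a function $h:(0,\infty)\to(0,\infty)$ tending to infinity at infinity. There is a smooth, complete, simply connected manifold $(M_n,g)$ for which
\begin{enumerate}
\item $|K_{\rm rad}(r)-K_0|=O\left(\frac{h(r)}{1+r}\right)$ as $r\to\infty$,
\item $\sigma_{\rm ess}(-\Delta)=\sigma_{\rm ac}(-\Delta)=\left[\frac{|K_0|}{4}(n-1)^2,\infty\right)$,
\item $\sigma_{\rm sc}(-\Delta)\neq\emptyset$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof also applies, unchanged, to $K_0=0$; the end is then asymptotic to a cylinder. An embedded eigenvalue can be added as well, see Remark \ref{atom}.
\end{remark}

The proof in \cite{jl2} rests on Kiselev's construction \cite{kis} of half-line potentials bounded by $h(r)/(1+r)$ with embedded singular continuous spectrum. That construction is an induction which splits $2^j$ eigenvalues into $2^{j+1}$, with precise control of their weights through Pr\"ufer variables. To pass to manifolds, \cite{jl2} adds an eigenfunction expansion at the singular endpoint and a comparison argument for a nonlinear equation that determines the metric. None of these steps is needed below. We choose the singular measure first and insert it all at once.

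The idea of starting from the measure comes from inverse spectral theory, and the closest earlier work in this respect is that of Denisov \cite{den} and Denisov--Kupin \cite{dk}, who obtained $L^2$ bounds on the potential. Our algebraic tool is classical. It is the Gelfand--Levitan transformation \cite{gl}, whose rank one case is double commutation \cite{gt}. We write it with a Gram operator, as is done for finitely many eigenvalues in \cite{ruu}, and verify it through an operator identity, as in \cite{sak}. A version for measures on the whole line is due to Rybkin \cite{ryb}. What we add is a pointwise bound for this transformation when the measure lives on a thin set, and a way to apply it to smooth metrics.

Throughout the paper,
\[
s=\frac{n-1}{2},\qquad \kappa=\sqrt{|K_0|},\qquad \tau=s\kappa ,
\]
so the half-line in Theorem \ref{main} is $[\tau^2,\infty)$. As in \cite{jl2}, our manifolds are rotationally symmetric. A smooth function $w>0$ on $(0,\infty)$, equal to $r^s$ near $0$, defines a smooth complete manifold
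\begin{equation}\label{metric}
M=\bigl(\R^n,\ dr^2+f(r)^2g_{S^{n-1}}\bigr),\qquad f=w^{1/s},
\end{equation}
which is Euclidean near the origin $O$. Its volume element is $w^2\,dr\,d\omega$, and its radial curvature is $K_{\rm rad}=-f''/f$. For functions $\psi$ of $r$ alone,
\begin{equation}\label{radial}
-\Delta(\psi/w)=(-\psi''+V\psi)/w,\qquad V=w''/w .
\end{equation}

The construction runs as follows. Given a measure $\mu$, we regard the solutions of a reference equation, at all the energies in question, as one vector $u(r)\in L^2(\mu)$. We write down $w$ in terms of $u$ and the operator $G(r)=I+\int_0^ru\otimes u$. The identity $(G^{-1})'=-G^{-1}u\otimes G^{-1}u$ then shows that $\mu$ appears in the spectrum. The curvature is controlled by quantities such as $\ip{u}{G^{-1}u}$. Estimating these amounts to bounding an exponential sum at the point $r$ by its $L^2$ norm on $[1,r]$. For $N$ frequencies the constant is $C_N/\sqrt r$, wherever the frequencies lie. It remains to take a Cantor set so thin that the number of frequencies visible at time $r$ grows very slowly.

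In \S2 we construct the manifold attached to a measure. In \S3 we choose the measure and prove the decay estimate. Theorem \ref{main} is deduced in \S4.

\section{Spectral analysis of Gelfand--Levitan type metrics}

Let $\mu$ be a nonzero finite positive measure on $[1,2]$, and denote the variable there by $k$. Let $H$ be the real Hilbert space $L^2(\mu)$, and let $\Lambda$ be multiplication by $\tau^2+k^2$. This operator is bounded, and $\Lambda\geq I$. For $x,y\in H$, the operator $x\otimes y$ is $\eta\mapsto\ip{y}{\eta}x$. Primes denote derivatives in $r$.

\begin{theorem}\label{construction}
There are a smooth function $w>0$ on $(0,\infty)$, equal to $r^s$ near $0$, and a smooth function $u:(0,\infty)\to H$, bounded near $0$, with the following properties. Put $V=w''/w$ and
\begin{equation}\label{bracket}
G(r)=I+\int_0^ru(t)\otimes u(t)\,dt,\qquad [x,y]=\ip{x}{G(r)^{-1}y}.
\end{equation}
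\begin{itemize}
\item[I.] For $r\geq1$ we have $u''=-k^2u$ and
\[
V=\tau^2-2[u,u]',\qquad w=e^{\tau r}\bigl(1-[u,\Lambda^{-1}(\tau u-u')]\bigr).
\]
\item[II.] Let $\xi>0$ lie outside $\operatorname{supp}\mu$, and put $m=(k^2-\xi^2)^{-1}$. If $y$ is a real solution of $y''=-\xi^2y$, then $\psi=y-y'[u,mu]+y[u,mu']$ solves $-\psi''+V\psi=(\tau^2+\xi^2)\psi$ on $[1,\infty)$.
\item[III.] Let $M$ be given by \eqref{metric}. There is a bounded operator $T:H\to L^2(M)$ such that each $T\eta$ is smooth, $(T\eta)(O)=\int\eta\,d\mu$, and
\[
1_B(-\Delta)\,T=T\,1_B(\Lambda)\quad\text{for all Borel sets }B\subset\R .
\]
\end{itemize}
\end{theorem}

We first describe the transformation. A \emph{regular pair} $(w,u)$ on $(0,R)$ consists of a positive function $w$ and an $H$-valued function $u$ such that $r^{-s}w$ and $r^{-s}u$ are smooth on $[0,R)$, the first of them equals $1$ at $0$, and
\[
-u''+Qu=\Lambda u,\qquad\text{where } Q=w''/w .
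\]
Given such a pair and a sign $\eps=\pm1$, put
\[
G=I+\eps\int_0^ru\otimes u,\qquad z=\int_0^rwu .
\]
Then
\begin{equation}\label{wronski}
\Lambda G-G\Lambda=\eps\,(u\otimes u'-u'\otimes u),\qquad \Lambda z=w'u-wu' .
\end{equation}
Indeed, in each identity the two sides have the same derivative, and both are $O(r^{n-1})$ at $0$. Assume that $G$ is invertible on $(0,R)$, which is automatic for $\eps=1$, and define
\[
v=G^{-1}u,\qquad a=\ip uv,\qquad V=Q-2\eps a',\qquad \tilde w=w-\eps\ip vz .
\]

\begin{lemma}\label{algebra}
In this setting the following hold.
\begin{itemize}
\item[(a)] $-v''+Vv=\Lambda v$.
\item[(b)] Let $\lambda\in\R\setminus\sigma(\Lambda)$, and let $y$ be a real solution of $-y''+Qy=\lambda y$ on a subinterval. Then
\[
\tilde y=y-\eps\ip{v}{(\Lambda-\lambda)^{-1}(y'u-yu')}
\]
solves $-\tilde y''+V\tilde y=\lambda\tilde y$ there. In particular, $\tilde w''=V\tilde w$.
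\item[(c)] $G^{-1}=I-\eps\int_0^rv\otimes v$ and $G^{-1}z=\int_0^r\tilde wv$.
\item[(d)] If $\eps=1$, then $\tilde w>0$ on $(0,R)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Differentiating $Gv=u$ gives $Gv'=u'-\eps au$. A second differentiation and \eqref{wronski} give
\begin{align*}
Gv''&=u''-\eps a'u-\eps au'-\eps\ip u{v'}u,\\
G\Lambda v&=\Lambda u-\eps\ip{u'}vu+\eps au' .
\end{align*}
Adding these, we get $G(v''+\Lambda v)=(Q-2\eps a')u=G(Vv)$.

(b) The vector $Y=(\Lambda-\lambda)^{-1}(y'u-yu')$ satisfies $Y'=yu$. Hence, by (a),
\begin{align*}
\ip vY''&=(V-\lambda)\ip vY-\ip v{y'u-yu'}+2y\ip{v'}u+\ip v{y'u+yu'}\\
&=(V-\lambda)\ip vY+2a'y .
\end{align*}
Therefore $\tilde y''=(Q-2\eps a'-\lambda)y-\eps(V-\lambda)\ip vY=(V-\lambda)\tilde y$. For $\lambda=0$ and $y=w$ we have $Y=z$ by \eqref{wronski}, so $\tilde y=\tilde w$.

(c) We have $(G^{-1})'=-G^{-1}G'G^{-1}=-\eps\,v\otimes v$. Consequently $(G^{-1}z)'=wv-\eps\ip vzv=\tilde wv$. Integrate both identities from $0$.

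(d) Let $A=G-(u/w)\otimes z$. Then $A(0+)=I$, and by \eqref{wronski},
\[
A'=-(u/w)'\otimes z=w^{-2}\,\Lambda z\otimes z .
\]
So $\Lambda^{-1}A=\Lambda^{-1}+\int_0^rw^{-2}z\otimes z$ is positive definite, and $A$ is injective. On the other hand, $Av=(\tilde w/w)u$. If $\tilde w(r)=0$, then $v(r)=0$, and hence $\tilde w(r)=w(r)>0$, a contradiction. Since $r^{-s}\tilde w\to1$ at $0$, the claim follows.
\end{proof}

The functions $r^{-s}v$ and $r^{-s}\tilde w$ are smooth on $[0,R)$. So by (a) and (b),
\[
\mathcal T_\eps(w,u):=(\tilde w,v)
\]
is again a regular pair as long as $\tilde w>0$. Its value at $r$ depends only on the restriction of $(w,u)$ to $(0,r]$. By (c), applying $\mathcal T_{-\eps}$ to this pair gives the components $\tilde w+\eps\ip{u}{G^{-1}z}=w$ and $Gv=u$. That is,
\begin{equation}\label{inverse}
\mathcal T_{-\eps}\mathcal T_\eps(w,u)=(w,u).
\end{equation}

Applying $\mathcal T_1$ to a smooth reference metric would create a term of order $r^{n+1}$ in $f$, which destroys smoothness at $O$ when $n$ is odd. (A similar difficulty at the origin is handled in \cite{cc} by cancelling moments.) We avoid this by using \eqref{inverse} to choose the reference pair.

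\begin{proof}[\bf Proof of Theorem \ref{construction}]
Let $\mathbf 1\in H$ be the constant function. The series
\[
\varphi(r)=\sum_{j=0}^\infty\frac{(-r^2\Lambda)^j\,\mathbf 1}{\prod_{l=1}^j2l(2l+n-2)}
\]
is entire in $r^2$ and solves $\varphi''+\frac{n-1}r\varphi'=-\Lambda\varphi$. Hence $(r^s,r^s\varphi)$ is a regular pair. For some small $\delta\in(0,\frac12)$, the pair $\mathcal T_{-1}(r^s,r^s\varphi)$ is defined and regular on $(0,2\delta)$. Restrict it to $(0,\delta)$. Extend its first component to a smooth function $w_0>0$ on $(0,\infty)$ with $w_0=e^{\tau r}$ for $r\geq1$. Extend its second component to $(0,\infty)$ by solving the linear equation $-u''+(w_0''/w_0)u=\Lambda u$. Then $(w_0,u)$ is a regular pair on $(0,\infty)$, and we define
\[
(w,v)=\mathcal T_1(w_0,u).
\]
By Lemma \ref{algebra}(d), $w>0$. By \eqref{inverse}, $(w,v)=(r^s,r^s\varphi)$ on $(0,\delta)$. On $[1,\infty)$ we have $w_0''/w_0=\tau^2$, so I and II follow from \eqref{wronski} and Lemma \ref{algebra}(b).

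To prove III, let $T\eta$ be the radial function $\ip{v(r)}\eta/w(r)$. Near $O$ it equals $\ip{\varphi(r)}\eta$. It is therefore smooth on $M$, with value $\int\eta\,d\mu$ at $O$. By Lemma \ref{algebra}(c),
\[
\int_0^r\ip{v(t)}\eta^2dt=\|\eta\|^2-\ip\eta{G(r)^{-1}\eta}\leq\|\eta\|^2 ,
\]
so $T$ is bounded. By \eqref{radial} and Lemma \ref{algebra}(a), $-\Delta T\eta=T\Lambda\eta\in L^2(M)$. Thus $T\eta$ lies in the domain of $\Delta$. After complexifying $H$, we obtain
\[
(-\Delta-\zeta)^{-1}T=T(\Lambda-\zeta)^{-1},\qquad \zeta\in\mathbb C\setminus\R .
\]
A complex measure on $\R$ is determined by its Stieltjes transform on $\mathbb C\setminus\R$. Hence $T$ also intertwines the spectral projections.
\end{proof}

\section{Preparations}

Replacing $h(r)$ by $\min\{h(r),\sqrt r\}$, we may assume that $h(r)/r\to0$. Choose $R_1\geq2$ and $R_{j+1}\geq2R_j$ so large that
\begin{equation}\label{scales}
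h(r)\geq16^{2^{j+1}}\quad\text{for all } r\geq R_j .
\end{equation}
Define the compact set
\[
E=\Bigl\{1+\sum_{j\geq1}\beta_jR_j^{-2}:\ \beta_j\in\{0,1\}\Bigr\}\subset[1,2].
\]
Let $\mu$ be the distribution of this sum when the $\beta_j$ are independent fair coin tosses. Note that
\begin{equation}\label{tail}
\sum_{i>j}R_i^{-2}\leq2R_{j+1}^{-2}<R_j^{-2}.
\end{equation}
Hence different sequences $(\beta_j)$ give different points, and $\mu$ has no atoms. Also $|E|\leq2^{j+1}R_{j+1}^{-2}\to0$. So $\mu$ is singular continuous.

Apply Theorem \ref{construction} to $\mu$. Let $\mathcal X$ be the real linear span of the $H$-valued functions $r\mapsto m(k)u^{(l)}(r)$, where $l\geq0$ and $m$ is real and smooth in a neighborhood of $E$. This section proves the following estimate.

\begin{theorem}\label{decay}
For $x,y\in\mathcal X$, the function $[x,y]$ and each of its derivatives are $O(h(r)/r)$ as $r\to\infty$.
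\end{theorem}

We need a Nikolskii type inequality. For finite exponential sums, much sharper inequalities are known \cite{erd}. A crude one suffices here, and it follows from the device of an annihilating polynomial, familiar from Tur\'an's method \cite{tur}.

\begin{lemma}\label{nik}
Let $\nu$ be a complex measure on $E\cup(-E)$, with total variation $\|\nu\|$, and let $p(t)=\int e^{ikt}d\nu(k)$. For $\chi\in C_0^\infty(\R)$ and $r\geq R_1$,
\[
\Bigl|\int\chi(k)e^{ikr}d\nu(k)\Bigr|\leq C_\chi\sqrt{\frac{h(r)}r}\,\bigl(\|\nu\|+\|p\|_{L^2(1,r)}\bigr),
\]
where $C_\chi$ depends only on $\chi$.
\end{lemma}

\begin{proof}
Let $R_j\leq r<R_{j+1}$ and $N=2^{j+1}$. Denote by $k_1,\dots,k_N$ the numbers $\pm(1+\sum_{i\leq j}\beta_iR_i^{-2})$. By \eqref{tail}, each point of $E\cup(-E)$ is within $2r^{-2}$ of one of them. For $0<t\leq r/N$, write
\[
P_t(k)=\prod_{l=1}^N\bigl(1-e^{i(k_l-k)t}\bigr)=1+\sum_{l=1}^Nb_l(t)e^{-iklt},\qquad |b_l(t)|\leq\binom Nl .
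\]
On $E\cup(-E)$, one factor has modulus at most $2r^{-2}t\leq 2/r$, so $|P_t|\leq2^N/r$. Integrating $e^{ikx}P_t(k)$ against $\nu$ gives, for every $x\in\R$,
\[
|p(x)|\leq\frac{2^N}r\|\nu\|+\sum_{l=1}^N\binom Nl|p(x-lt)| .
\]
Averaging over $t\in(0,r/N)$, we get
\[
|p(x)|\leq\frac{N2^N}r\Bigl(\|\nu\|+\int_{x-r}^x|p|\Bigr).
\]
The part of $[x-r,x]$ outside $[1,r]$ has length at most $1+|x-r|$, and there we use $|p|\leq\|\nu\|$. On $[1,r]$ we use the Cauchy--Schwarz inequality. Since $N2^N\leq4^N\leq\sqrt{h(r)}$ by \eqref{scales}, this gives
\[
|p(x)|\leq(2+|x-r|)\sqrt{\frac{h(r)}r}\,\bigl(\|\nu\|+\|p\|_{L^2(1,r)}\bigr).
\]
Finally, write $\chi(k)=\int\hat\chi(t)e^{ikt}dt$ with $\hat\chi$ a Schwartz function. Then $\int\chi(k)e^{ikr}d\nu=\int\hat\chi(t)p(r+t)\,dt$, and the lemma holds with $C_\chi=\int(2+|t|)|\hat\chi(t)|\,dt$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{decay}]
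For $r\geq1$ we have $u''=-k^2u$. Hence $u(r)=ce^{ikr}+\bar ce^{-ikr}$ there, for some complex valued $c\in L^2(\mu)$. Given $\eta\in H$, let $\nu$ equal $c\eta\,d\mu$ on $E$, and the reflection of $\bar c\eta\,d\mu$ on $-E$. Then $\|\nu\|\leq2\|c\|\|\eta\|$, and $p(t)=\ip{u(t)}\eta$ for $t\geq1$. For $x=mu^{(l)}$,
\[
\ip{x(r)}\eta=\int m(|k|)(ik)^le^{ikr}d\nu(k),
\]
and $m(|k|)(ik)^l$ agrees on $E\cup(-E)$ with a function in $C_0^\infty(\R)$. By Lemma \ref{nik} and linearity, every $x\in\mathcal X$ satisfies
\[
\ip{x(r)}\eta^2\leq C\frac{h(r)}r\Bigl(\|\eta\|^2+\int_0^r\ip{u(t)}\eta^2dt\Bigr)=C\frac{h(r)}r\ip\eta{G(r)\eta},
\]
with $C$ independent of $\eta$ and of $r\geq R_1$. Taking $\eta=G(r)^{-1}x(r)$ gives $[x,x]\leq Ch(r)/r$. The form $[\cdot,\cdot]$ is positive, so the Cauchy--Schwarz inequality gives $[x,y]=O(h(r)/r)$ for all $x,y\in\mathcal X$.

By Lemma \ref{algebra}(c),
\[
[x,y]'=[x',y]+[x,y']-[x,u][u,y].
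\]
Since $\mathcal X$ is closed under differentiation and $h(r)/r\to0$, the bounds for the derivatives follow by induction.
\end{proof}

\section{Proof of Theorem \ref{main}}

To identify the absolutely continuous and essential spectra, we use three standard facts.
\begin{itemize}
\item[(A)] Let $V$ be real, bounded and continuous on $[1,\infty)$, and let $L_1=-\frac{d^2}{dr^2}+V$ with the Dirichlet condition at $1$. If all solutions of $-\psi''+V\psi=\lambda\psi$ are bounded for each $\lambda$ in an open interval, then this interval lies in $\sigma_{\rm ac}(L_1)$ \cite{sto,sim}.
\item[(B)] Two self-adjoint operators whose resolvents differ by an operator of finite rank have the same absolutely continuous spectrum \cite[Theorem XI.9]{rs}.
\item[(C)] Removing a smooth compact domain from a complete manifold, and imposing the Dirichlet condition on its boundary, does not change $\sigma_{\rm ess}(-\Delta)$ \cite{dl}.
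\end{itemize}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $\mu$ be the measure of \S3, and let $M$ be the manifold given by Theorem \ref{construction} and \eqref{metric}. It is smooth, complete and diffeomorphic to $\R^n$.

\emph{Curvature.} Put $F=[u,\Lambda^{-1}(\tau u-u')]$. By Theorem \ref{decay}, the functions $F$, $F'$ and $F''$ are $O(h(r)/r)$. By Theorem \ref{construction}.I,
\[
\log f=\kappa r+s^{-1}\log(1-F)\qquad\text{for } r\geq1 .
\]
Therefore
\[
K_{\rm rad}=-(\log f)''-\bigl((\log f)'\bigr)^2=-\kappa^2+O(h(r)/r),
\]
which is (1). The same two theorems give $V=\tau^2+O(h(r)/r)$.

\emph{Singular continuous spectrum.} The function $\phi=T\mathbf 1\in L^2(M)$ is nonzero, because it is smooth and $\phi(O)=1$. By Theorem \ref{construction}.III, its spectral measure satisfies
\[
\|1_B(-\Delta)\phi\|^2=\|T1_B(\Lambda)\mathbf 1\|^2\leq\|T\|^2\,\mu\{k:\tau^2+k^2\in B\}.
\]
So this measure has no atoms and is carried by the null set $\{\tau^2+k^2:k\in E\}$. This proves (3).

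\emph{Absolutely continuous spectrum.} Let $\xi\in(0,\infty)\setminus E$. By Theorems \ref{construction}.II and \ref{decay}, the equation $-\psi''+V\psi=(\tau^2+\xi^2)\psi$ has solutions $\cos\xi r+o(1)$ and $\sin\xi r+o(1)$ on $[1,\infty)$. They are linearly independent, so all solutions are bounded. These energies form an open dense subset of $[\tau^2,\infty)$, and (A) gives $[\tau^2,\infty)\subset\sigma_{\rm ac}(L_1)$.

By \eqref{radial}, the restriction of $-\Delta$ to radial functions is unitarily equivalent to a self-adjoint realization of $-\frac{d^2}{dr^2}+V$ on $(0,\infty)$. Inserting a Dirichlet condition at $r=1$ changes the resolvent by an operator of finite rank, and splits off $L_1$ as a direct summand. By (B),
\[
[\tau^2,\infty)\subset\sigma_{\rm ac}(-\Delta)\subset\sigma_{\rm ess}(-\Delta).
\]

\emph{Essential spectrum.} Let $\phi\in C_0^\infty(\{r>R\})$, not necessarily radial, and put $\psi=w\phi$. Dropping the angular derivatives and integrating by parts, we get
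\[
\int_M|\nabla\phi|^2\geq\iint|\partial_r\phi|^2w^2\,dr\,d\omega=\iint\bigl(|\partial_r\psi|^2+V|\psi|^2\bigr)dr\,d\omega\geq\Bigl(\inf_{r>R}V\Bigr)\|\phi\|^2 .
\]
Since $V\to\tau^2$, letting $R\to\infty$ and using (C) gives $\sigma_{\rm ess}(-\Delta)\subset[\tau^2,\infty)$. This proves (2).
\end{proof}

\begin{remark}\label{atom}
Theorem \ref{decay} holds, with the same proof, for every nonzero finite positive measure on $E$. If we add to $\mu$ a point mass at $1\in E$, then (1) and (2) are unaffected. The function $T1_{E\setminus\{1\}}$ gives (3), and $T1_{\{1\}}$ is an eigenfunction with the embedded eigenvalue $\tau^2+1$.
\end{remark}

\end{document}
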